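\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,bm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\tF}{\widetilde{\mathscr{F}}}
\newcommand{\Oex}{\Omega^{(\mathrm{ex})}}
\DeclareMathOperator{\Symm}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Tr}{Tr}
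\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dlog}{dlog}
\usepackage{hyperref}

\begin{document}
\title[Bosons on algebraic curves]{Additive and multiplicative bosons on algebraic curves in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Takhtajan proved that, in characteristic zero, the quantum theories of additive and charged bosons on an algebraic curve are uniquely determined once Witten's Ward identities are extended to additive multi-valued functions. We remove the restriction on the characteristic. For every curve over every field of characteristic $p>0$, the Ward identities for rational functions alone determine the expectation value functional up to a factor. We compute all correlation functions. The first non-zero one has $a(p-1)$ insertions, where $a$ is the $a$-number of the curve, and for odd $p$ the partition function is the Hasse invariant to the power $(p-1)/2$. We also solve the uniqueness problem for multiplicative bosons over an algebraically closed field of any characteristic, and describe the possible supports of these theories by means of the Weil pairing.
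\end{abstract}
\maketitle

\section{Introduction}
The residue theorem and Weil's reciprocity law on an algebraic curve can both be read as statements about infinite-dimensional central extensions \cite{Tate,ADK}. In the adelic approach to quantum field theory, due to Kazhdan and Witten (see \cite{Witten}), they become the consistency conditions for Ward identities. For additive bosons on a curve $X$ over a field $k$, this approach involves three objects.
\begin{itemize}
\item The Heisenberg algebra of the ad\`eles $\A$ of $X$, with the relations $[\bm x,\bm y]=-\sum_{P\in X}\Res_P(x\,dy)$.
\item The Fock space $\cF_X$, an irreducible module with a vector $\bm 1_X$ killed by the integral ad\`eles.
\item A linear functional $\langle\,\cdot\,\rangle$ on $\cF_X$, the expectation value, such that
\begin{equation}\label{ward}
\langle\bm f\cdot v\rangle=0\quad\text{for all}\quad f\in F=k(X),\ v\in\cF_X.
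\end{equation}
\end{itemize}

In characteristic zero and positive genus, \eqref{ward} has an infinite-dimensional space of solutions, and one looks for further symmetries that select one of them. Takhtajan \cite{T00,T} enlarged $F$ to a space of additive multi-valued functions, built from a non-special divisor. He proved that the enlarged system has exactly one normalized solution, for additive and for charged bosons \cite[Sects.~5.1, 5.2]{T}. Two problems remain. The construction integrates differentials of the second kind, and so needs characteristic zero. Moreover, the charged theory needs a separate normalization for each divisor. These normalizations ought to be replaced by multiplicative Ward identities, but the expected group of multiplicative multi-valued functions is ruled out by the Poincar\'e biextension (see \cite[Sect.~3.1]{T} and \cite{Gor1}), and the multiplicative theory was left open in \cite{T}.

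Heisenberg coinvariants in characteristic zero have since been studied in \cite{Tarasca,FKP}. For free fields over $\mathbb Z$ see \cite{KSU}. In characteristic $p$, Li and Mu \cite{LiMu} described the simple Heisenberg vertex algebras and their modules. Griffin \cite{Griffin} constructed sheaves of coinvariants for modular vertex algebras, proved factorization and coherence theorems for them, and raised the question of their local freeness. On the multiplicative side, the orthogonal of $F^*$ for the tame symbol was described in \cite{MNPP,Gor2}. To our knowledge, neither of the two problems has been solved. In this paper we prove the following results.
\begin{itemize}
\item For every curve over every field of characteristic $p>0$, the solutions of \eqref{ward} form a \emph{one-dimensional} space (Theorem \ref{additive}). No multi-valued functions are needed. The correlation functions are given by Wick's formula with $p-1$ insertions of each of the $a$ independent exact holomorphic differentials. In particular, $\langle\bm 1_X\rangle\ne0$ if and only if $X$ is ordinary. Theorem \ref{charged} is the charged version.
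\item Over an algebraically closed field of any characteristic, the additive and multiplicative Ward identities can be extended so that their solution is unique up to a single factor (Theorem \ref{multiplicative}). The possible supports of the solution in the Jacobian $J(k)$ are exactly the subgroups $N$ that are isotropic for all Weil pairings and, if $p>0$, are such that $J(k)/N$ has no $p$-torsion.
\item For odd $p$, the coinvariants of a family of stable curves with a marked point on each component form the line bundle $\lambda^{(p-1)^2/2}$, where $\lambda$ is the Hodge line bundle. The class of the vacuum is the Hasse invariant to the power $(p-1)/2$ (Theorem \ref{hasse}).
\end{itemize}
In characteristic $p$ the induced module is reducible, and the first result concerns its irreducible quotient. This is essential: on the induced module, uniqueness can be achieved by enlarging $F$ inside $\A$ if and only if $X$ is ordinary (Proposition \ref{induced}). We do not treat non-abelian current algebras.

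The paper is organized as follows. Section \ref{basic} collects standard facts on residues, the Cartier operator and the tame symbol. In Section \ref{calculus} we introduce propagators, which replace abelian integrals, and find all subgroups of $J(k)$ over which Weil's reciprocity law can be extended. Section \ref{local} deals with Fock modules and with a Gaussian integral in characteristic $p$. The four theorems are stated and proved in Section \ref{global}. Their common starting point, the identification of the coinvariants of the induced module with $\Symm^\bullet H^1(X,\cO_X)$, appears in \cite[Sect.~5.3]{T}, where it is credited to the referee.

\section{Basic Facts}\label{basic}
Throughout, $X$ is a smooth projective geometrically connected curve of genus $g$ over a field $k$ of characteristic $p\ge0$, and $F=k(X)$.

\subsection{Ad\`eles and residues}
Let $\A$ be the ring of ad\`eles of $X$ and $\OO=\prod_P\cO_P$ the subring of integral ad\`eles. Then $F\cap\OO=k$, and
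\[
H=\A/(F+\OO)=H^1(X,\cO_X)
\]
has dimension $g$. We write $\bar x$ for the class of $x\in\A$ in $H$. Let $\bm\Omega$ be the space of differential ad\`eles, $\bm\Omega(0)$ the subspace of everywhere regular ones, and $\Omega_F\subset\bm\Omega$ the space of rational differentials. By the duality theorem \cite{Serre,Tate}, the $k$-valued pairing
\[
(\omega,x)=\sum_{P\in X}\Res_P(x_P\omega_P)
\]
identifies $\bm\Omega$ with the continuous dual of $\A$. The annihilator of $F$ is $\Omega_F$ and that of $\OO$ is $\bm\Omega(0)$. Hence $H^\vee$ is the space of holomorphic differentials. The form
\[
c(x,y)=-\sum_{P\in X}\Res_P(x_P\,dy_P)=(dx,y)
\]
on $\A$ is alternating, $F$ and $\OO$ are isotropic for it, and its kernel is
\[
Z=\{z\in\A: dz=0\}.
\]

\subsection{The Cartier operator}
Let $p>0$ and let $\mathrm{Fr}:X\to X'$ be the relative Frobenius morphism. We mark the objects attached to $X'$ by a prime. The Cartier operator gives an exact sequence of vector bundles on $X'$ \cite[Theorem 7.2]{Katz},
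\[
0\to\cO_{X'}\to\mathrm{Fr}_*\cO_X\xrightarrow{\,d\,}\mathrm{Fr}_*\Omega^1_X\to\Omega^1_{X'}\to0.
\]
It splits locally, so it stays exact after tensoring with $F'$, $\OO'$ or $\A'$. Thus $Z=\A'$, $Z\cap F=F'$ and $Z\cap\OO=\OO'$. Also $d\A\cap\Omega_F=dF$ and $d\A\cap\bm\Omega(0)=d\OO$. In terms of orthogonals with respect to $c$,
\begin{equation}\label{perp}
F^\perp=F+Z,\qquad\OO^\perp=\OO+Z.
\end{equation}
The inclusion $Z\subset\A$ induces the Hasse--Witt map $\varphi:H'\to H$ between $g$-dimensional spaces. Let $\bar Z$ be its image. The \emph{$a$-number} of $X$ is $a=\dim H/\bar Z$, and $X$ is \emph{ordinary} if $a=0$. Put $\Oex=dF\cap H^\vee$.

\begin{lemma}\label{exact}
The space $\Oex$ is the annihilator of $\bar Z$ in $H^\vee$. It consists of the differentials $do$ with $o\in\OO\cap(F+Z)$.
\end{lemma}
\begin{proof}
The second assertion holds because $\Oex=dF\cap d\OO$. It shows that the map $Z\cap(F+\OO)\to\Oex$, $f+o\mapsto do$, is onto. Its kernel is $F'+\OO'$, so $\dim\Oex=\dim\ker\varphi=a$. Finally, $\Oex$ annihilates $\bar Z$, since $(do,z)=c(o,z)=0$ for $z\in Z$.
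\end{proof}

\subsection{Id\`eles and the tame symbol}\label{ideles}
Here $k$ is algebraically closed. Let $\II$ be the group of id\`eles $m$ whose divisor $(m)$ lies in the group $\Div_0(X)$ of divisors of degree zero. Put $\UU=\OO^*$ and $J(k)=\II/F^*\UU$. For $u\in\UU$ and $D=\sum n_PP$ put $u(D)=\prod u_P(P)^{n_P}$. Since $k^*$ is divisible, a $k^*$-valued character of a subgroup of an abelian group extends to the whole group. In particular, every character of a subgroup of $\Div_0(X)$ has the form $D\mapsto u(D)$, with all $u_P\in k^*$.

The tame symbol
\[
\tau(m,m')=\prod_{P\in X}(-1)^{v_P(m)v_P(m')}\bigl(m_P^{\,v_P(m')}/(m'_P)^{v_P(m)}\bigr)(P)
\]
is bimultiplicative on $\II$. It satisfies $\tau(m,m)=1$ and $\tau(u,m)=u((m))$ for $u\in\UU$. Weil's reciprocity law says that $\tau(F^*,F^*)=1$.

Suppose that $(f)=nD$ and $(h)=nE$, where $f,h\in F^*$ and $n\ge1$. Choose $m,m'\in\II$ with divisors $D,E$ and put
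\begin{equation}\label{weil}
e_n(D,E)=\tau(f,m')\,\tau(m,h)\,\tau(m,m')^{-n}.
\end{equation}
The right-hand side does not change when $m$ or $m'$ is multiplied by an element of $\UU$. By Weil's law it does not change under $(m,f)\mapsto(m\phi,f\phi^n)$ or $(m',h)\mapsto(m'\phi,h\phi^n)$ with $\phi\in F^*$. So it is a pairing on $J(k)[n]$. For disjoint $D,E$ it equals $f(E)/h(D)$. Thus, when $n\ne0$ in $k$, it is the Weil pairing (up to inversion), which is non-degenerate \cite{Howe}. For $p>0$ we have
\begin{equation}\label{p-part}
e_{pn}(D,E)^p=e_n(pD,pE).
\end{equation}

We write $\dlog m=m^{-1}dm$. If $p>0$, then for $m\in\II$
\begin{equation}\label{log}
\dlog m\in\Omega_F\iff m\in F^*\,\II^p,
\end{equation}
where $\II^p$ is the group of $p$-th powers. Indeed, $\dlog m$ is fixed by the Cartier operator, and a rational differential with this property equals $\dlog f$ for some $f\in F^*$ \cite{Cartier}. Then $d(m/f)=0$, so $m/f$ is a $p$-th power.

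\section{Additive and Multiplicative Calculus}\label{calculus}
\subsection{Propagators}
On a Riemann surface, the normalized integrals of the second kind are encoded in one symmetric bidifferential. The corresponding adelic object makes sense over any field.

\begin{definition}
A \emph{propagator} is a bilinear form $b$ on $\A$ such that
\[
b(x,y)-b(y,x)=c(x,y),\qquad b(F,\A)=0,\qquad b(\A,\OO)=0.
\]
It is \emph{normalized} if $b(Z,Z)=0$.
\end{definition}

\begin{lemma}\label{propagator}\mbox{}
\begin{itemize}
\item[(i)] Propagators exist. They form an affine space over the symmetric bilinear forms on $H$.
\item[(ii)] For $z\in Z$ we have $b(z,\cdot)=b(\cdot,z)\in H^\vee$. If $z=f+o$ with $f\in F$ and $o\in\OO$, then $b(z,\cdot)=c(o,\cdot)$.
\item[(iii)] If $p>0$, normalized propagators exist, and for each of them
\[
\{(\bar z,b(z,\cdot)):z\in Z\}=\bar Z\oplus\Oex\subset H\oplus H^\vee.
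\]
\end{itemize}
\end{lemma}
\begin{proof}
(i) Write $\OO=k\oplus\OO_0$ and $\A=F\oplus Y\oplus\OO_0$ with $Y\simeq H$. Let $x=x_1+x_2+x_3$ be the corresponding decomposition of $x\in\A$. Let $b_Y$ be the form on $Y$ given by the upper triangular part of the matrix of $c|_Y$ in some basis. Then
\[
b(x,y)=c(x_3,y_1+y_2)+c(x_2,y_1)+b_Y(x_2,y_2)
\]
is a propagator. The difference of two propagators is symmetric, and so vanishes on $F+\OO$ in each argument. Conversely, adding such a form to a propagator gives a propagator.

(ii) Since $c(z,\cdot)=0$, we have $b(z,\cdot)=b(\cdot,z)$, and this linear form vanishes on $\OO$ and on $F$. If $z=f+o$, then $b(z,\cdot)=b(o,\cdot)=c(o,\cdot)$.

(iii) By (ii), any propagator induces a symmetric form on $\bar Z$. We extend it to a symmetric form on $H$ and subtract, obtaining a normalized propagator $b$. For such $b$, Lemma \ref{exact} gives $b(z,\cdot)\in\Oex$, so the left-hand side lies in $\bar Z\oplus\Oex$. It projects onto $\bar Z$, and it contains $0\oplus\Oex$ by (ii) and Lemma \ref{exact}.
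\end{proof}

\begin{remark}
An ordinary curve has exactly one normalized propagator. This parallels the canonical splittings of biextensions in the ordinary case, due to Mazur and Tate \cite{MT}.
\end{remark}

\subsection{The generalized Weil reciprocity law}
Let $k$ be algebraically closed. We call a subgroup $N\subset J(k)$ \emph{isotropic} if $e_n$ is trivial on $N[n]\times N[n]$ for all $n$ that are non-zero in $k$. By \eqref{p-part}, the same then holds for all $n\ge1$.

\begin{proposition}\label{reciprocity}
Let $N$ be a subgroup of $J(k)$ and $\Lambda$ its inverse image in $\Div_0(X)$. A group $F^*\subset\cM_N\subset\II$ with image $N$ in $J(k)$ and with $\tau(\cM_N,\cM_N)=1$ exists if and only if $N$ is isotropic. It can be chosen to contain all $u\in\UU$ with $u(\Lambda)=1$.
\end{proposition}
\begin{proof}
Necessity follows from \eqref{weil}, with $m,m'$ taken in $\cM_N$.

For the converse, note that $\Lambda$ is free. Choose a homomorphism $s:\Lambda\to\II$ with $(sD)=D$. Every bimultiplicative form $\beta:\Lambda\times\Lambda\to k^*$ can be written as $\beta(D,E)=u_D(E)$ for a homomorphism $D\mapsto u_D\in\UU$. For $s'D=u_D\cdot sD$ and $f\in F^*$ we have
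\begin{equation}\label{change}
\tau(s'D,s'E)=\tau(sD,sE)\frac{\beta(D,E)}{\beta(E,D)},\qquad
\tau(f,s'E)=\frac{\tau(f,sE)}{\beta(E,(f))}.
\end{equation}
On an ordered basis of $\Lambda$, take $\beta(D,E)=\tau(sD,sE)^{-1}$ for $D<E$ and $\beta(D,E)=1$ otherwise. Replacing $s$ by $s'$, we may assume that $\tau(s\Lambda,s\Lambda)=1$. This step works for every $N$.

Let $\Pi\subset\Lambda$ be the group of principal divisors. Define a character $\gamma$ of $\Pi\otimes\Lambda$ by $\gamma((f)\otimes E)=\tau(f,sE)$. We claim that, for isotropic $N$, it is trivial on the kernel of $\Pi\otimes\Lambda\to\Symm^2\Lambda$.

An element of this kernel comes from the kernel of $(\Pi\cap\Lambda_0)\otimes\Lambda_0\to\Symm^2\Lambda_0$ for some finitely generated direct summand $\Lambda_0$ of $\Lambda$. Choose a basis $\{D_j\}$ of $\Lambda_0$ such that $n_1D_1,\dots,n_rD_r$ is a basis of $\Pi\cap\Lambda_0$. The basis vector $n_iD_i\otimes D_j$ maps to $n_iD_iD_j$. So the latter kernel is generated by the elements
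\[
nD_i\otimes D_j-nD_j\otimes D_i,\qquad i<j\le r,\quad n=\operatorname{lcm}(n_i,n_j).
\]
By \eqref{weil}, the value of $\gamma$ on such an element is $e_n(D_i,D_j)=1$. This proves the claim.

Therefore $\gamma$ extends to a character of $\Symm^2\Lambda$, that is, to a symmetric form $\beta$. For this $\beta$, formulae \eqref{change} give $\tau(s'\Lambda,s'\Lambda)=\tau(F^*,s'\Lambda)=1$. We take for $\cM_N$ the group generated by $F^*$, $s'\Lambda$ and all $u\in\UU$ with $u(\Lambda)=1$.
\end{proof}

\section{Local Theory}\label{local}
\subsection{Fock modules}\label{fock}
We use a setting that covers local fields, ad\`eles and families at once. Let $R$ be a commutative ring, $V$ an $R$-module with an alternating form $c$ having kernel $Z$, and $W\subset V$ an isotropic submodule. The Weyl algebra $\cW$ has generators $\bm x$, linear in $x\in V$, and relations $[\bm x,\bm y]=c(x,y)$. The \emph{induced module} is $\tF=\cW/\cW\cdot W$, with generator $\bm 1$.

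Let $b$ be a bilinear form on $V$ with $b(x,y)-b(y,x)=c(x,y)$ and $b(V,W)=0$. Write $\hat x$ for the class of $x$ in $V/W$, and $\partial_x$ for the derivation of $\Symm^\bullet(V/W)$ with $\partial_x\hat y=b(x,y)$.

\begin{lemma}\label{wick}
There is an isomorphism $\tF\simeq\Symm^\bullet(V/W)$ under which $\bm 1=1$ and $\bm x=\hat x+\partial_x$. In this realization
\begin{equation}\label{wick-sum}
\bm x_1\cdots\bm x_n\cdot\bm 1=\sum\ \prod_{\text{pairs }j<l}b(x_j,x_l)\prod_{\text{unpaired }j}\hat x_j,
\end{equation}
where the sum is over all sets of disjoint pairs in $\{1,\dots,n\}$. If $pR=0$ for a prime $p$, then $\bm x^p$ is multiplication by $\hat x^p+q(x)$, where $q=0$ for odd $p$ and $q(x)=b(x,x)$ for $p=2$.
\end{lemma}
\begin{proof}
The operators $\hat x+\partial_x$ satisfy the relations of $\cW$, and those with $x\in W$ kill $1$. This gives a map $\tF\to\Symm^\bullet(V/W)$ compatible with the filtrations by degree. The natural surjection $\Symm^\bullet(V/W)\to\operatorname{gr}\tF$, followed by the associated graded map, is the identity. Hence our map is bijective. Formula \eqref{wick-sum} follows by induction on $n$.

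The commutator $[\partial_x,\hat x]=b(x,x)$ is a scalar, so Jacobson's formula gives $\bm x^p=\hat x^p+\partial_x^p+q(x)$. The derivation $\partial_x^p$ kills the generators and therefore vanishes.
\end{proof}

\begin{definition}
If $pR=0$ for a prime $p$, the \emph{Fock module} $\cF$ is the quotient of $\tF$ by the images of the central operators
\[
\bm x^p-q(x)\quad(x\in V)\qquad\text{and}\qquad\bm z\quad(z\in Z).
\]
Over a field of characteristic zero we put $\cF=\tF$.
\end{definition}
For $p\neq2$ this module does not depend on $b$.

\begin{example}\label{laurent}
Let $V=R((t))$, $W=R[[t]]$ and $c(x,y)=-\Res(x\,dy)$, with $pR=0$. Take $b(x,y)=c(x_+,y_-)$, where $x_+$ and $x_-$ are the regular and the polar part of $x$. Then $Z=R((t^p))$ and
\[
\cF=R[x_n: n\ge1,\ p\nmid n]/(x_n^p),
\]
where $t^{-n}$ acts as $x_n$ and $t^n$ as $n\,\partial/\partial x_n$. Over a field, this is the graded simple Heisenberg vertex algebra studied in \cite{LiMu}.
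\end{example}

\subsection{The Gaussian integral}
Let $pR=0$ and $S=R[y_1,\dots,y_r]/(y_1^p,\dots,y_r^p)$, and put $\partial_i=\partial/\partial y_i$. For $v\in S$ let $\int v$ be the coefficient of $(y_1\cdots y_r)^{p-1}$ in $v$. This monomial occurs in no derivative, and every other monomial is a derivative. Hence
\begin{equation}\label{integral}
\textstyle\int:\ S\big/\sum_i\partial_iS\xrightarrow{\ \sim\ }R.
\end{equation}

\begin{lemma}\label{gauss}
Let $p=2\mu+1$ and let $A$ be a symmetric $r\times r$ matrix over $R$. There is an isomorphism
\[
S\Big/\sum_i\Bigl(\partial_i+\sum_jA_{ij}y_j\Bigr)S\simeq R
\]
that sends $1$ to $(2^\mu\mu!)^{-r}(\det A)^\mu$.
\end{lemma}
\begin{proof}
Put $\epsilon(T)=\sum_{n<p}T^n/n!$ and
\[
G_A=\prod_i\epsilon(A_{ii}y_i^2/2)\prod_{i<j}\epsilon(A_{ij}y_iy_j)\in S^*.
\]
For a quadratic monomial $T$ we have $T^{p-1}\partial_iT=0$ in $S$, so $\partial_i\epsilon(T)=\epsilon(T)\,\partial_iT$. Hence $\partial_iG_A=(\sum_jA_{ij}y_j)G_A$, and the operators in the lemma are $G_A^{-1}\circ\partial_i\circ G_A$. By \eqref{integral}, the map $v\mapsto\int G_Av$ identifies the quotient with $R$.

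It remains to show that $\int G_A=(2^\mu\mu!)^{-r}(\det A)^\mu$. This is a polynomial identity in the $A_{ij}$, so we may take $R=\overline{\FF}_p$. It is clear for diagonal $A$. Only constants in $S$ are killed by all $\partial_i$, so $G_A$ is determined by its differential equations and its constant term. Therefore $G_{B^tAB}(y)=G_A(By)$ for $B\in\mathrm{GL}_r(R)$. The group $\mathrm{GL}_r$ acts on the top degree part of $S$ by a character of degree $r(p-1)$, that is, by $\det^{p-1}$. So both sides of the identity are multiplied by $(\det B)^{2\mu}$ when $A$ is replaced by $B^tAB$. Since $p$ is odd, every symmetric matrix is congruent to a diagonal one.
\end{proof}

\section{Global Theory}\label{global}
We apply Section \ref{fock} to $V=\A$, $W=\OO$ and a propagator $b$, normalized if $p>0$. The resulting modules are denoted by $\tF_X$ and $\cF_X$, and their generators by $\bm 1_X$.

\subsection{Additive bosons on $X$}
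Let $p>0$. Choose a basis $\omega_1,\dots,\omega_a$ of $\Oex$ and ad\`eles $y_1,\dots,y_a$ with $(\omega_i,y_j)=\delta_{ij}$. Put
\[
v_X=\bm y_1^{p-1}\cdots\bm y_a^{p-1}\cdot\bm 1_X\in\cF_X.
\]
For an ordinary curve $v_X=\bm 1_X$.

\begin{theorem}\label{additive}
Let $k$ be any field of characteristic $p>0$. Exactly one linear functional $\langle\,\cdot\,\rangle:\cF_X\to k$ satisfies
\begin{itemize}
\item[EV1)] $\langle v_X\rangle=1$,
\item[EV2)] $\langle\bm f\cdot v\rangle=0$ for all $f\in F$ and $v\in\cF_X$,
\end{itemize}
and every functional satisfying \textup{EV2)} is a multiple of it. For $x_1,\dots,x_n\in\A$,
\begin{equation}\label{formula}
\langle\bm x_1\cdots\bm x_n\cdot\bm 1_X\rangle=\sum\ \prod_{i=1}^a\prod_{j\in I_i}(\omega_i,x_j)\prod_{\text{pairs }j<l}b(x_j,x_l).
\end{equation}
The sum is over all partitions of $\{1,\dots,n\}$ into labelled subsets $I_1,\dots,I_a$ of cardinality $p-1$ and unlabelled pairs. In particular, \eqref{formula} vanishes for $n<a(p-1)$, and $\langle\bm 1_X\rangle\ne0$ if and only if $X$ is ordinary.
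\end{theorem}
\begin{proof}
We compute $\cF_X/F\cdot\cF_X$ in the realization of Lemma \ref{wick}. Since $b(F,\A)=0$, an element $f\in F$ acts as multiplication by $\hat f$. Hence
\[
\tF_X/F\cdot\tF_X=\Symm^\bullet H.
\]
An element $z\in Z$ acts on this quotient as multiplication by $\bar z$ plus the derivation along $b(z,\cdot)\in H^\vee$. By Lemma \ref{propagator}(iii), the space of these operators is spanned by the multiplications by elements of $\bar Z$ and the derivations along $\omega_1,\dots,\omega_a$. By Lemma \ref{exact}, the classes of the $y_i$ form a basis of $H/\bar Z$, in which $x\in\A$ has coordinates $(\omega_i,x)$. Therefore
\begin{equation}\label{reduction}
\tF_X/(F+Z)\cdot\tF_X=k[y_1,\dots,y_a]\Big/\sum_i\partial_i\,k[y_1,\dots,y_a].
\end{equation}

To obtain $\cF_X/F\cdot\cF_X$ we must also factor out the images of the operators $\bm x^p-q(x)=\hat x^p$, that is, the ideal $(y_1^p,\dots,y_a^p)$. By \eqref{integral}, the result is one-dimensional, and its dual is spanned by the coefficient of $(y_1\cdots y_a)^{p-1}$. Substituting $\hat x_j\mapsto\sum_i(\omega_i,x_j)y_i$ in \eqref{wick-sum} and taking this coefficient, we get \eqref{formula}. For the vector $v_X$ the sum has only one non-zero term, which equals $1$.
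\end{proof}

\begin{remark}
Thus bosons in characteristic $p$ resemble free fermions, with $\Oex$ as the space of zero modes. The role of the spin structure is played by the bundle of locally exact differentials, whose self-duality was observed by Raynaud \cite{Raynaud}.
\end{remark}

The theorem extends to the other irreducible modules. For $\xi\in\bm\Omega$ let $\cF_X^\xi$ be the space $\cF_X$ on which $x\in\A$ acts by $\bm x-(\xi,x)$. A $\cW$-module is \emph{continuous} if each of its vectors is killed by an open subspace of $\A$.

\begin{proposition}\label{modules}
Let $p>0$.
\begin{itemize}
\item[(i)] The modules $\cF_X^\xi$ are irreducible. If $k$ is perfect, every irreducible continuous module on which all $\bm x^p$ act by scalars is isomorphic to exactly one of them.
\item[(ii)] The space of functionals on $\cF_X^\xi$ satisfying \textup{EV2)} is one-dimensional if $\xi\in\Omega_F$, and zero otherwise.
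\end{itemize}
\end{proposition}
\begin{proof}
(i) The module $\cF_X$ is non-zero by Theorem \ref{additive}. Let $\{w_i\}$ be an ordered basis of a complement to $\OO+Z$ in $\A$. A vector $v\ne0$ can be written as $\sum\kappa_\alpha\bm w^\alpha\bm 1_X$, where the ordered monomials $\bm w^\alpha$ have exponents less than $p$. By \eqref{perp}, there are $o_j\in\OO$ with $c(o_j,w_i)=\delta_{ij}$ for the finitely many indices involved. If $\alpha$ has maximal degree among those with $\kappa_\alpha\ne0$, then $\bm o^\alpha v=\alpha!\,\kappa_\alpha\bm 1_X$. So $\cF_X$ and its twists are irreducible.

Now consider a module as in the statement, with $\bm x^p=\chi(x)$. The function $q-\chi$ is additive, homogeneous of degree $p$ and zero on an open subspace. Hence it equals $(\xi,x)^p$ for a unique $\xi\in\bm\Omega$. After twisting we may assume that $\chi=q$. For $z\in Z$ we have $q(z)=0$, so the central operator $\bm z$ is nilpotent and hence zero. On the finite-dimensional $\OO$-submodule generated by a non-zero vector, $\OO$ acts by commuting nilpotent operators. So $\OO$ kills a non-zero vector, and the module is a quotient of $\cF_X$.

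(ii) If $\xi\in\Omega_F$, the twist does not change the action of $F$, and Theorem \ref{additive} applies. Otherwise $(\xi,f)\ne0$ for some $f\in F$. Since $\bm f^p=q(f)=0$ on $\cF_X$, the operator $\bm f-(\xi,f)$ is invertible.
\end{proof}

We can also say exactly when the method of \cite{T}, applied to the induced module, works in characteristic $p$.

\begin{proposition}\label{induced}
Let $p>0$. There is a subspace $F\subset\cA\subset\A$ for which exactly one functional on $\tF_X$ vanishes on $\cA\cdot\tF_X$ and equals $1$ at $\bm 1_X$ if and only if $X$ is ordinary.
\end{proposition}
\begin{proof}
If $a=0$, take $\cA=F+Z$ and use \eqref{reduction}. Conversely, if such a functional exists, then $c(\cA,\cA)=0$, so $\cA\subset F+Z$ by \eqref{perp}. For $a>0$ the functional of Theorem \ref{additive} kills both $(F+Z)\cdot\tF_X$ and $\bm 1_X$. Adding it gives a second solution.
\end{proof}

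\subsection{Charged bosons on $X$}
For $D=\sum n_PP\in\Div_0(X)$ and $x\in\OO$ put $x(D)=\sum n_P\Tr_{k(P)/k}x_P(P)$. A \emph{system of charges} is a homomorphism $D\mapsto\xi_D$ from $\Div_0(X)$ to $\bm\Omega$ such that $(\xi_D,x)=x(D)$ for $x\in\OO$. It defines the charged Fock space
\[
\cB_X=k[\Div_0(X)]\otimes\cF_X,\qquad\bm x(e_D\otimes v)=e_D\otimes\bigl(\bm x-(\xi_D,x)\bigr)v.
\]
In \cite{T} the form $(\xi_D,x)$ is defined by constant terms of Laurent series. In characteristic zero all systems of charges give isomorphic $\cW$-modules, but in characteristic $p$ the choice matters.

\begin{theorem}\label{charged}
Let $k$ be any field of characteristic $p>0$. A functional on $\cB_X$ satisfying
\begin{itemize}
\item[EV1)] $\langle e_D\otimes v_X\rangle=1$ for all $D\in\Div_0(X)$,
\item[EV2)] $\langle\bm f\cdot v\rangle=0$ for all $f\in F$ and $v\in\cB_X$
\end{itemize}
exists if and only if all $\xi_D$ lie in $\Omega_F$. Such systems of charges exist. For each of them the functional is unique, and $\langle e_D\otimes v\rangle=\langle v\rangle$ is given by \eqref{formula}.
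\end{theorem}
\begin{proof}
Since $\deg D=0$, the continuous form $x\mapsto x(D)$ on $\OO$ vanishes on $F\cap\OO=k$. So it extends to a continuous form on $\A/F$, that is, to an element of $\Omega_F$. Choosing such extensions on a basis of the free group $\Div_0(X)$, we get a system of charges in $\Omega_F$. The remaining assertions follow from $\cB_X=\bigoplus_D\cF_X^{\xi_D}$, Theorem \ref{additive} and Proposition \ref{modules}(ii).
\end{proof}

\subsection{Multiplicative bosons on $X$}
In this subsection $k$ is algebraically closed and $p\ge0$. By the first step in the proof of Proposition \ref{reciprocity}, we have $\II=\UU\times s(\Div_0(X))$, with $\tau$ trivial on the second factor. Let $k_\tau[\II]$ be the twisted group algebra with basis $\{[m]\}_{m\in\II}$ and product
\[
[m][m']=u((m'))^{-1}[mm']\qquad\text{for }m=u\cdot sD,\ u\in\UU.
\]
Then $[m][m']=\tau(m',m)[m'][m]$, and $[m][u]=[mu]$ for $u\in\UU$.

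Put $\UU_0=\UU$ if $p=0$ and $\UU_0=\UU^p$ if $p>0$. The group $\UU_0$ acts on $\cF_X$ by operators $T_u$ such that $T_u\bm x=(\bm x+(\dlog u,x))T_u$. For $p=0$, $T_u$ is the translation $\hat x\mapsto\hat x+(\dlog u,x)$ of $\Symm^\bullet(\A/\OO)$. For $p>0$ it is the identity.

\begin{definition}
The \emph{Fock space of multiplicative bosons} is
\[
\cB^\times_X=k_\tau[\II]\otimes_{k[\UU_0]}\cF_X,\qquad
\bm x([m]\otimes v)=[m]\otimes\bigl(\bm x-(\dlog m,x)\bigr)v.
\]
\end{definition}
It is the direct sum of the \emph{sectors} $\cB_m=[m]\otimes\cF_X$, $m\in\II/\UU_0$. For $p=0$ it is the charged Fock space, now equipped with an action of the id\`eles. On $\cB_X^\times$ we have
\begin{equation}\label{system}
[m]\,\bm x=\bigl(\bm x+(\dlog m,x)\bigr)[m].
\end{equation}

A \emph{system of symmetries} consists of a subspace $F\subset\cA\subset\A$, a subgroup $F^*\subset\cM\subset\II$ and a function $\psi:\cM\to k^*$. Its Ward identities are
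\begin{equation}\label{mward}
\langle\bm x\cdot v\rangle=0,\qquad\langle[m]\cdot v\rangle=\psi(m)\langle v\rangle\qquad(x\in\cA,\ m\in\cM,\ v\in\cB_X^\times).
\end{equation}
The system is \emph{complete} if the solutions are the multiples of one functional, and this functional is non-zero on the vacuum sector $\cB_1$.

For $p=0$ put $\II_*=\II$, and let $\cl(m)\in J(k)$ be the class of $(m)$. For $p>0$ put $\II_*=F^*\II^p$, and let $\cl(fw^p)$ be the class of $(w)$. This is well defined, since $w^p\in F^*$ implies $w\in F^*$. In both cases $\cl$ induces an isomorphism $\II_*/F^*\UU_0\simeq J(k)$. By Proposition \ref{modules}(ii) and \eqref{log}, every solution vanishes on $\cB_m$ for $m\notin\II_*$. The \emph{support} of a complete system is the set of classes $\cl(m)$ for which its solution is non-zero on $\cB_m$.

\begin{theorem}\label{multiplicative}\mbox{}
\begin{itemize}
\item[(i)] A subset $N\subset J(k)$ is the support of a complete system of symmetries if and only if $N$ is an isotropic subgroup and, when $p>0$, the group $J(k)/N$ has no element of order $p$. In particular, every curve has complete systems.
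\item[(ii)] For each such $N$ one can take $\cA=F$ if $p>0$, and one of the spaces of additive functions of \cite[Example 1]{T} if $p=0$.
\item[(iii)] If $p=0$ and $g\ge1$, the group $\cM$ of every complete system contains an element $m\notin k^*$ with $\dlog m=0$.
\end{itemize}
\end{theorem}
\begin{proof}
\emph{Necessity.} Let the system be complete, with solution $\langle\,\cdot\,\rangle\neq0$. The commutation relations and \eqref{mward} give
\[
\tau(\cM,\cM)=1,\qquad(\dlog\cM,\cA)=0.
\]
In particular $\dlog\cM\subset\Omega_F$, so $\cM\subset\II_*$. The functional that agrees with $\langle\,\cdot\,\rangle$ on the sectors $\cB_m$, $m\in\cM$, and vanishes on the other sectors is again a solution. Hence $\langle\,\cdot\,\rangle$ is non-zero exactly on the $\cB_m$ with $m\in\cM\UU_0$, and the support is the subgroup $N=\cl(\cM)$.

If $p=0$, then $N$ is isotropic by Proposition \ref{reciprocity}. If $p>0$, we apply that proposition to the group $\{w\in\II:w^p\in\cM\}$. This group contains $F^*$ and has image $N$, and $\tau$ is trivial on it because $k^*$ has no $p$-torsion.

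Next we prove the following assertion.
\begin{itemize}
\item[$(*)$] If $m\in\II$ satisfies $(\dlog m,\cA)=0$ and $\tau(\cM\cap\UU_0,m)=1$, then $m\in\cM\UU_0$.
\end{itemize}
The character $\tau(\cdot,m)$ of $\cM/(\cM\cap\UU_0)$ extends to a character $\theta$ of $\II/\UU_0$. Let $\Theta$ be the operator equal to $\theta(m')^{-1}$ on each sector $\cB_{m'}$. Then $[m]\Theta$ commutes with $[m']$ for $m'\in\cM$, and it commutes with $\cA$ by \eqref{system}. So $v\mapsto\langle[m]\Theta v\rangle$ is a solution. It is non-zero on $\cB_{m^{-1}}$, which proves $(*)$.

Let $p>0$, and suppose that $m\in\II^p$ and $p\cl(m)\in N$. Then $m^p\in\cM\UU_0$. For $u\in\cM\cap\UU_0$ we get $\tau(u,m)^p=1$, and hence $\tau(u,m)=1$. Since $\dlog m=0$, assertion $(*)$ gives $\cl(m)\in N$. Thus $J(k)/N$ has no element of order $p$.

\emph{Proof of} (iii). Suppose that $\cM$ has no such element, and let $u\in\cM\cap\UU$. The solution is non-zero on $\cB_1=\cF_X$ and kills the image of $T_u-\psi(u)$. For a non-trivial translation $T$ of a polynomial ring in characteristic zero, $T-\alpha$ is surjective for every $\alpha\in k$. Hence $\dlog u=0$, and so $\cM\cap\UU=k^*$.

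Now let $nD=(f)$. Taking local $n$-th roots, we find $m\in\II$ with $m^n=f$. Then $\dlog m=n^{-1}\dlog f$ annihilates $\cA$, and $\tau(k^*,m)=1$. By $(*)$, the class of $D$ lies in $N$. So the isotropic group $N$ contains all the torsion of $J(k)$, which contradicts the non-degeneracy of the Weil pairing.

\emph{Sufficiency and} (ii). Let $N$ be as in (i), and let $\cM_N$ be the group of Proposition \ref{reciprocity}, containing all $u\in\UU$ with $u(\Lambda)=1$. If $p>0$, put $\cA=F$ and $\cM=F^*\cM_N^p$.

If $p=0$, choose a homomorphism $D\mapsto\xi_D$ from $\Div_0(X)$ to the rational differentials with simple poles, such that $\xi_D$ has residue divisor $D$. The map $(f)\mapsto\dlog f-\xi_{(f)}$ takes values in the divisible group $H^\vee$, so it extends to $\Div_0(X)$. Adding the extension to $\xi$, we arrange that $\xi_{(f)}=\dlog f$. Let
\[
\cA=F\oplus k\eta_1\oplus\dots\oplus k\eta_g
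\]
be the space of \cite[Example 1]{T} ($\cA=F$ if $g=0$). The local additive constants of the integrals $\eta_i$ may be chosen freely. Changing them adds an arbitrary homomorphism $\Div_0(X)\to k$ to $D\mapsto(\xi_D,\eta_i)$. So we may assume that $(\xi_D,\cA)=0$ for all $D$. Put
\[
\cM=\{m\in\cM_N:\dlog m=\xi_{(m)}\}.
\]
For any $m\in\cM_N$, the differential $\xi_{(m)}-\dlog m$ is regular. It therefore equals $\dlog u$ for some $u\in\UU$ with all $u_P(P)=1$, and then $mu\in\cM$.

In both cases we have
\[
F^*\subset\cM\subset\cM_N,\quad\cl(\cM)=N,\quad(\dlog\cM,\cA)=0,\quad T_u=1\ \text{ for }u\in\cM\cap\UU_0.
\]
Moreover, the functionals on $\cF_X$ that kill $\cA\cdot\cF_X$ are the multiples of one functional $\langle\,\cdot\,\rangle_0\ne0$. For $p>0$ this is Theorem \ref{additive}, and for $p=0$ it is the theorem of \cite[Sect.~5.1]{T}.

The group $\{\alpha[m]:\alpha\in k^*,\ m\in\cM\}$ is commutative. Extend to it the character $\alpha[u]\mapsto\alpha$ of the subgroup with $u\in\cM\cap\UU_0$, and let $\psi(m)$ be the value of the extension at $[m]$. Put
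\[
\langle[m]\otimes v\rangle=\psi(m)\langle v\rangle_0\qquad(m\in\cM),
\]
and let the functional be zero on all other sectors. It is well defined and satisfies \eqref{mward}.

Conversely, any solution is a multiple of $\langle\,\cdot\,\rangle_0$ on $\cB_1$, and this determines it on $\cB_m$ for $m\in\cM$. It remains to consider $m\in\II_*$ with $\cl(m)\notin N$. By the assumption on $J(k)/N$, there is a character $\chi:J(k)/N\to k^*$ with $\chi(\cl(m))\ne1$. Write $\chi(D)=u_\chi(D)$, where all components of $u_\chi$ lie in $k^*$. Put $u=u_\chi$ if $p=0$ and $u=u_\chi^p$ if $p>0$. Then $u\in\cM\cap\UU_0$ and $\psi(u)=1$. The operator $[u]$ acts on $\cB_m$ by the scalar $u((m))^{-1}$, which is $\chi(\cl(m))^{-1}$ or $\chi(\cl(m))^{-p^2}$ respectively. This scalar is not $1$, so the solution vanishes on $\cB_m$.

Finally, the conditions in (i) hold for $N=0$ if $p=0$, and for the $p$-primary torsion subgroup of $J(k)$ if $p>0$.
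\end{proof}

\begin{remark}
The definition of multiplicative functions proposed in \cite[Sect.~3.1]{T} requires that $\dlog m=0$ only for constant $m$. By (iii), in positive genus no group with this property determines the theory. By (i), the support is never all of $J(k)$ when $g\ge1$. Since the torsion subgroup of $J(k)$ is a direct summand, $N$ can nevertheless be chosen so that $J(k)/N$ is a torsion group.
\end{remark}

\begin{remark}
For an integer $\ell\ge1$, Proposition \ref{reciprocity} and Theorem \ref{multiplicative} remain true, with the same proofs, when $\tau$, $u(D)$ and $e_n$ are replaced by their $\ell$-th powers.
\end{remark}

\subsection{The partition function}
Let $p$ be odd. Consider a family $X\to\mathcal S$ of stable pointed curves of genus $g$ over an $\FF_p$-scheme, with a marked point on each irreducible component of each geometric fibre. Locally on the base, $\mathcal S=\operatorname{Spec}R$ and there are coordinates $t_i$ along the marked sections. Put
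\[
V=\bigoplus_iR((t_i)),\qquad W=\bigoplus_iR[[t_i]],
\]
and let $U\subset V$ be the ring of functions on the complement of the sections, which is affine. Let $\cF$ be the Fock module of $(V,W)$. It is independent of the coordinates, and by Example \ref{laurent} it commutes with base change, as does $U$. So the modules $\cF/U\cdot\cF$ form a quasi-coherent sheaf $\cV$ on $\mathcal S$, compatible with base change. The class of $\bm 1$ is a section of $\cV$, the \emph{partition function}.

The modules $H=V/(U+W)=H^1(X,\cO_X)$ form a vector bundle of rank $g$. Put $\lambda=\det H^\vee$. Since $H'$ is the Frobenius pull-back of $H$, the determinant of $\varphi:H'\to H$ is a section of $\lambda^{p-1}$. This is the Hasse invariant $\mathrm{Ha}$.

\begin{theorem}\label{hasse}
There is an isomorphism $\cV\simeq\lambda^{(p-1)^2/2}$, compatible with base change, that takes the partition function to $\mathrm{Ha}^{(p-1)/2}$.
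\end{theorem}
\begin{proof}
It suffices to treat the universal family. Its base is an open substack of the moduli stack of stable pointed curves, so it is smooth and irreducible \cite{DM,Knudsen}. The Hasse invariant is non-zero at an irreducible rational nodal curve, whose generalized Jacobian is a torus. Hence it defines a Cartier divisor. It is therefore enough to prove that $\cV$ is invertible and that the partition function has the same zero scheme as $\mathrm{Ha}^{(p-1)/2}$. We check this over the local ring $R$ of a closed point of a smooth atlas over $\overline{\FF}_p$.

The submodule $U$ is isotropic by the residue theorem, $U\cap W=R$, and $H$ is free. So the proofs of Lemma \ref{propagator}(i),(ii) apply to $(V,U,W)$ in place of $(\A,F,\OO)$. Choose a propagator $b$. Since $Z=V'$, we obtain a map
\[
\iota:H'=Z/(U'+W')\to H\oplus H^\vee,\qquad z\mapsto(\bar z,b(z,\cdot)),
\]
whose first component is $\varphi$. Its image is isotropic for the standard symplectic form, because $b$ is symmetric on $Z$.

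The map $\iota$ is injective on the closed fibre. Indeed, suppose that $\iota(z)=0$ there. Then $z=f+w$ with $f\in U$, $w\in W$ and $c(w,\cdot)=0$. So $dw=0$ and $df=0$. Hence $w\in W'$, and $f$ is the $p$-th power of a function on the normalization. This function has equal values at the two branches of each node, because $p$-th roots are unique. So $f\in U'$, and $z=0$ in $H'$.

On the closed fibre the image of $\iota$ is thus Lagrangian. It has the form
\[
\{(h,\omega):h\in H_1,\ \omega|_{H_1}=\sigma_1(h,\cdot)\}
\]
for a subspace $H_1\subset H$ and a symmetric form $\sigma_1$ on $H_1$. Add to $b$ a symmetric form $\sigma$ on $H$, defined over $R$, such that $\sigma_1+\sigma|_{H_1}$ is non-degenerate on the closed fibre. The second component of $\iota$ then becomes injective on that fibre, and hence an isomorphism over $R$.

Let $y_1,\dots,y_g$ be a basis of $H$. We now have a basis $z_1,\dots,z_g$ of $H'$ with $\iota(z_i)=(\sum_jA_{ij}y_j,\,y_i^\vee)$. The matrix $A$ is symmetric by isotropy, and $\det A$ represents $\mathrm{Ha}$ in these bases. As in the proof of Theorem \ref{additive}, we have $\tF/U\cdot\tF=R[y_1,\dots,y_g]$, and therefore
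\[
\cF/U\cdot\cF=S\Big/\sum_i\Bigl(\partial_i+\sum_jA_{ij}y_j\Bigr)S,\qquad S=R[y_1,\dots,y_g]/(y_1^p,\dots,y_g^p).
\]
By Lemma \ref{gauss}, this module is free of rank one, and the class of $\bm 1$ is $(\det A)^{(p-1)/2}$ times a generator.
\end{proof}

\end{document}
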